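\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title[Milutin's theorem and extension operators]
{Milutin's theorem and extension operators for balls of nonseparable Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B26, 46E15, 46B80, 54C20}
\keywords{$C(K)$, extension operator, Milutin's theorem, Eberlein compact, Lipschitz isomorphism}

\begin{abstract}
We prove that every Hilbert space $H$ has an equivalent norm, arbitrarily close to the original one, whose unit ball $K$ in the weak topology satisfies Milutin's theorem: $C(K)$ is isomorphic to $C(L)$ for a zero-dimensional compact space $L$. This solves a problem of Avil\'es and Kalenda. We also show that the continuous functions on an Eberlein compact space can be extended to any larger compact space by a Lipschitz operator. As applications, the spaces $C(K)$, for $K$ a symmetric weakly compact convex subset of $H$, are classified up to Lipschitz isomorphism by the weight of $K$, and every weakly compactly generated Banach space of density at most continuum Lipschitz embeds into $\ell_\infty$.
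\end{abstract}

\maketitle

\section{Introduction}\label{intro}

All compact spaces in this paper are Hausdorff, and $C(K)$ is the Banach space of real continuous functions on a compact space $K$, with the supremum norm. For metrizable compacta the isomorphic theory of these spaces rests on two results, see \cite{Pe}. By the Borsuk--Dugundji theorem, a closed metrizable set $L\subset K$ admits an \emph{extension operator}, that is, a bounded linear right inverse of the restriction map $C(K)\To C(L)$. By Milutin's theorem, $C(K)$ is isomorphic to $C(2^\N)$ for every uncountable metrizable $K$.

Neither result holds for all compact spaces. Koszmider \cite{Ko} found the first $K$ such that $C(K)$ is not isomorphic to any $C(L)$ with $L$ zero-dimensional, and further examples appear in \cite{Pl,AKo}. We are concerned with \emph{Eberlein compacta}, the spaces homeomorphic to weakly compact subsets of Banach spaces, and above all with the unit ball $B_H$ of a nonseparable Hilbert space $H$. Balls will always carry the weak topology. Avil\'es and Marciszewski \cite{AM} proved that there is no extension operator $C(\lambda B_H)\To C(\mu B_H)$ when $0<\lambda<\mu$. They were motivated by the question whether $C(B_H)$ is isomorphic to $C(L)$ for a zero-dimensional $L$. That question is also Problem 6 in the survey of Avil\'es and Kalenda \cite{AK}, whose Problem 7 asks for any convex example at all.

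\begin{prob}\label{problem}
Can $C(K)$ be isomorphic to $C(L)$, where $K$ is a nonseparable weakly compact convex subset of a Banach space and $L$ is a zero-dimensional compact space?
\end{prob}

The closest earlier result is due to Argyros and Arvanitakis \cite{AA2}, who found a star-shaped weakly compact set $K\subset H$, with nonempty interior in the norm topology, that has this property. We answer Problem~\ref{problem} affirmatively, with a set that differs from $B_H$ as little as we please.

\begin{thm}\label{renorming}
Let $H$ be an infinite-dimensional Hilbert space and let $0<\eps<1$. There is an equivalent norm on $H$ whose closed unit ball $K$ satisfies
$$(1-\eps)B_H\subset K\subset B_H,$$
and such that $C(K)$ is linearly isomorphic to $C(L)$ for a zero-dimensional Eberlein compact space $L$.
\end{thm}

For the ball $B_H$ itself we obtain a Lipschitz isomorphism, that is, a bijection which is Lipschitz together with its inverse. The reason is that the obstruction found in \cite{AM} disappears, for all Eberlein compacta, once linearity is dropped.

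\begin{defn}
Let $L$ be a closed subset of a compact space $K$. A Lipschitz map $R:C(L)\To C(K)$ is a Lipschitz extension operator if $Rf|_L=f$ for every $f\in C(L)$.
\end{defn}

\begin{thm}\label{extension}
Let $L$ be an Eberlein compact subspace of an arbitrary compact space $K$. Then there is a Lipschitz extension operator $C(L)\To C(K)$ with Lipschitz constant at most $5$.
\end{thm}

For a set $X$, let $\sigma_n(X)\subset 2^X$ be the compact space of all subsets of $X$ with at most $n$ elements. Thus, for an infinite cardinal $\kappa$, the space $\sigma_1(\kappa)$ is the one-point compactification of a discrete space of cardinality $\kappa$, and $\sigma_1(\omega)^\N$ is a Cantor set.

\begin{thm}\label{classification}
Let $K\neq\{0\}$ be a symmetric weakly compact convex subset of a Hilbert space, and let $\kappa$ be its weight. Then $C(K)$ is Lipschitz isomorphic to $C(\sigma_1(\kappa)^\N)$. In particular, $C(B_H)$ is Lipschitz isomorphic to $C(L)$ for a zero-dimensional compact space $L$.
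\end{thm}

Since $\kappa$ is the density of $C(K)$, it is a complete Lipschitz invariant of these spaces. Theorem~\ref{extension} has two other consequences.

\begin{cor}\label{consequences}
\begin{itemize}
\item[(a)] If $L$ is Eberlein compact, then $C(L)$ is an absolute Lipschitz retract.
\item[(b)] Every weakly compactly generated Banach space of density at most $\mathfrak c$, in particular every reflexive space of such density, embeds into $\ell_\infty$ with Lipschitz distortion at most $5$.
\end{itemize}
\end{cor}

Lipschitz extension operators were used to produce Lipschitz isomorphisms by Aharoni and Lindenstrauss \cite{AhL}, and then by Deville, Godefroy and Zizler \cite{DGZ} for scattered compacta of finite height. Part (a) of the corollary was proved by Lindenstrauss \cite{Li} for metrizable $L$. Kalton \cite{Ka} obtained Lipschitz embeddings into $\ell_\infty$ for spaces with an unconditional basis of cardinality at most $\mathfrak c$, and showed that $C([0,\omega_1])$ has none. To our knowledge the reflexive and the weakly compactly generated cases had remained open, cf.\ \cite{GLZ}.

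In Section~\ref{sectionexamples} we show that Theorem~\ref{classification} fails for linear isomorphisms and that Theorem~\ref{extension} fails for Corson compacta. Our results do not decide whether $C(B_H)$ itself is linearly isomorphic to $C(L)$ for some zero-dimensional $L$. They also leave the following question.

\begin{prob}
Let $K$ be an Eberlein compact space. Is $C(K)$ Lipschitz isomorphic to $C(L)$ for a zero-dimensional compact space $L$?
\end{prob}

\section{Preliminaries}\label{sectionpre}

We write $\N=\{1,2,\dots\}$ and $a^+=\max(a,0)$, $a^-=(-a)^+$. Subsets of $X$ are identified with their characteristic functions. Subsets of $\R^X$ carry the product topology, which agrees with the weak topology on bounded subsets of $\ell_2(X)$ and of $c_0(X)$. Inequalities and absolute values in $\R^X$ are taken coordinatewise.

For a compact space $K$, let $P(K)$ be the space of Radon probability measures on $K$ with the weak$^*$ topology. Continuous maps $\psi:L\To P(K)$ correspond to \emph{regular} operators $U:C(K)\To C(L)$, the positive linear operators with $U1=1$, through the formula $Uf(y)=\int f\,d\psi(y)$.

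\begin{defn}
For compact spaces $K$ and $L$ we write $K\prec L$ if there are regular operators $U:C(K)\To C(L)$ and $V:C(L)\To C(K)$ such that $VU$ is the identity.
\end{defn}

This relation is transitive, and $K\prec L$ implies that $C(K)$ is isometric to a complemented subspace of $C(L)$. It holds in each of the following situations.
\begin{itemize}
\item $K$ is homeomorphic to a retract of $L$.
\item $K\subset L$, and there is a continuous $\psi:L\To P(K)$ with $\psi(x)=\delta_x$ for $x\in K$.
\item There are continuous maps $q:L\To K$ and $\varphi:K\To P(L)$ such that $\varphi(x)$ is supported on $q^{-1}(x)$ for every $x\in K$.
\end{itemize}

The Radon product $\bigotimes_i\mu_i$ of measures $\mu_i\in P(K_i)$ is determined by its values on finite products of functions of one coordinate, since these span a dense subspace of $C(\prod_iK_i)$. Hence it depends continuously on $(\mu_i)$. Its support is the product of the supports of the $\mu_i$. The next two lemmas are standard, cf.\ \cite{Pe}.

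\begin{lem}\label{products}
If $K_i\prec L_i$ for all $i$, then $\prod_iK_i\prec\prod_iL_i$.
\end{lem}

\begin{proof}
Let $U_i,V_i$ witness that $K_i\prec L_i$. Taking products of the associated measures, we get regular operators $U,V$ with $U(\prod f_i)=\prod U_if_i$ and $V(\prod g_i)=\prod V_ig_i$ for finite products of functions of distinct coordinates. So $VU$ is the identity on a dense subspace.
\end{proof}

We need Pe\l czy\'nski's decomposition method in two categories. Let $\sim$ stand either for linear isomorphism throughout, or for Lipschitz isomorphism throughout. For Banach spaces $E,F$ write $E\lesssim F$ if $F\sim E\oplus G$ for some Banach space $G$. This relation is also transitive.

\begin{lem}\label{decomposition}
Let $L$ be a compact space homeomorphic to $L\times 2^\N$. If $E\lesssim C(L)\lesssim E$, then $E\sim C(L)$.
\end{lem}

\begin{proof}
Put $F=C(L)$. The complement of a point in $2^\N$ is the disjoint union of a sequence of clopen copies of $2^\N$. Therefore $F\sim C(L\times 2^\N)\sim F\oplus c_0(F)\sim c_0(F)$, and in particular $F\sim F\oplus F$. A Lipschitz isomorphism may be assumed to fix $0$, so in both categories $\sim$ is preserved by finite sums and by the operation $c_0(\cdot)$. If $E\sim F\oplus G$ and $F\sim E\oplus G'$, then
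\begin{gather*}
E\sim F\oplus F\oplus G\sim F\oplus E,\\
F\sim c_0(E\oplus G')\sim E\oplus c_0(E\oplus G')\sim E\oplus F. \qedhere
\end{gather*}
\end{proof}

\section{Regular operators between convex sets and families of sets}\label{sectionregular}

A nonempty closed set $F\subset[0,1]^X$ is \emph{hereditary} if $u\in F$ and $0\le v\le u$ imply $v\in F$. A nonempty closed family $L\subset 2^X$ is \emph{adequate} if it contains all subsets of its members. We call a set of either kind \emph{graded} if there are a partition of $X$ into (possibly empty) sets $X_n$ and numbers $k_n\in\N$ such that all its elements $u$ satisfy
\begin{equation}\label{graded}
\sum_{\gamma\in X_n}u_\gamma\le k_n\qquad\text{for all } n\in\N.
\end{equation}
All three properties pass to countable products. Multiplying the coordinates in $X_n$ by $2^{-n}/k_n$, we see that a graded set is homeomorphic to a weakly compact subset of $\ell_2(X)$.

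\begin{thm}\label{pair}
Let $\kappa$ be an infinite cardinal and let $B$ be the unit ball of $\ell_2(\kappa)$. There are a convex graded hereditary set $F\subset[0,1]^X$, with $|X|=\kappa$, and a graded adequate family $L$, homeomorphic to $L\times2^\N$, such that
$$L\prec F\qquad\text{and}\qquad B\times F\prec L.$$
\end{thm}

The proof alternates two operations. The first replaces a convex set by a family of sets. It comes from Argyros and Arvanitakis \cite{AA1}, and rests on the following form of Milutin's lemma, whose short proof we include. Put $c_n=\frac13(\frac23)^{n-1}$, and define $\pi:2^\N\To[0,1]$ by $\pi(e)=\sum_nc_ne_n$.

\begin{lem}\label{milutin}
There is a continuous map $t\mapsto\mu_t$ from $[0,1]$ to $P(2^\N)$ such that $\mu_t$ is supported on $\pi^{-1}(t)$.
\end{lem}

\begin{proof}
Consider the following continuous maps of $[0,1]$ into itself:
\begin{align*}
g_1(t)&=\min\bigl(1,(3t-1)^+\bigr), & g_0(t)&=1-g_1(t),\\
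\tau_1(t)&=\tfrac12(3t-1)^+, & \tau_0(t)&=\min\bigl(1,\tfrac32t\bigr).
\end{align*}
If $g_i(t)>0$, then $t=\frac i3+\frac23\tau_i(t)$. Given $t$ and $e_1,\dots,e_n\in\{0,1\}$, let $t_0=t$ and $t_k=\tau_{e_k}(t_{k-1})$, and give the cylinder determined by $e_1,\dots,e_n$ the mass $\prod_{k\le n}g_{e_k}(t_{k-1})$. As $g_0+g_1=1$, this defines a probability measure $\mu_t$, and it depends continuously on $t$. If the cylinder has positive mass, then $t=\sum_{k\le n}c_ke_k+(\frac23)^nt_n$. Hence $\pi=t$ on the support of $\mu_t$.
\end{proof}

\begin{lem}\label{sharp}
For every graded hereditary set $F\subset[0,1]^X$ there is a graded adequate family $F^\sharp\subset 2^{X\times\N}$ such that $F\prec F^\sharp$.
\end{lem}

\begin{proof}
Let $q:2^{X\times\N}=(2^\N)^X\To[0,1]^X$ apply $\pi$ in each coordinate, and put $F^\sharp=q^{-1}(F)$. This family is adequate because $q$ is continuous and monotone. By (\ref{graded}), each of its members has at most $k_m/c_n$ elements in $X_m\times\{n\}$, so it is graded. For $u\in F$, the measure $\bigotimes_{\gamma\in X}\mu_{u_\gamma}$ is supported on $q^{-1}(u)$ and depends continuously on $u$.
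\end{proof}

The second operation goes back to a convex set. Its extension operator rounds the coordinates independently, as was done in \cite[Section 5]{AM} for copies of $\sigma_m(X)$ in a ball.

\begin{lem}\label{flat}
For every graded adequate family $L\subset2^X$ there is a convex graded hereditary set $L^\flat\subset[0,1]^X$ such that $L\prec L^\flat$.
\end{lem}

\begin{proof}
Let $X_n$ and $k_n$ witness that $L$ is graded. Define $L^\flat$ as the set of all $u\in[0,1]^X$ that satisfy (\ref{graded}) and
\begin{equation}\label{nonmember}
\sum_{\gamma\in N}u_\gamma\le|N|-1\qquad\text{for every finite $N\subset X$ with $N\notin L$.}
\end{equation}
This set is closed, convex, hereditary and graded. It contains $L$, because no member of $L$ contains a set $N\notin L$.

Choose $\eps_n>0$ with $\sum_n(k_n+1)\eps_n\le1$. For $u\in L^\flat$ put
$$A_u=\bigcup_n\{\gamma\in X_n: u_\gamma>1-\eps_n\}.$$
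We claim that $A_u\in L$. Otherwise, since $L$ is closed, some finite subset of $A_u$ is not in $L$. Let $N$ be a minimal such subset. It is nonempty and all its proper subsets belong to $L$, so $|N\cap X_n|\le k_n+1$ for all $n$. Thus
$$\sum_{\gamma\in N}u_\gamma>|N|-\sum_n(k_n+1)\eps_n\ge|N|-1,$$
contrary to (\ref{nonmember}).

Let $\psi(u)$ be the product measure on $2^X$ under which the coordinate $\gamma\in X_n$ equals $1$ with probability $\bigl(1-(1-u_\gamma)/\eps_n\bigr)^+$. Its support consists of subsets of $A_u$, so $\psi(u)\in P(L)$. The map $\psi$ is continuous, and $\psi(A)=\delta_A$ for $A\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pair}]
We start with the convex graded hereditary set
$$F_0=\Bigl\{(a,b)\in[0,1]^\kappa\times[0,1]^\kappa:\sum_{\gamma<\kappa}(a_\gamma+b_\gamma)\le1\Bigr\}.$$
The coordinatewise maps $x\mapsto((x^+)^2,(x^-)^2)$ and $(a,b)\mapsto\sqrt a-\sqrt b$ show that $B$ is homeomorphic to a retract of $F_0$. Define $L_j=F_j^\sharp$ and $F_{j+1}=L_j^\flat$ for $j\ge0$. All the index sets have cardinality $\kappa$, and
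$$B\prec F_0\prec L_0\prec F_1\prec L_1\prec\cdots.$$
Put
$$F=[0,1]^\N\times\prod_{j\ge1}F_j,\qquad L=2^\N\times\prod_{j\ge0}L_j.$$
Since $\{0,1\}\prec[0,1]$ and $L_j\prec F_{j+1}$, Lemma~\ref{products} gives $L\prec F$. On the other hand $[0,1]\prec2^\N$ by Lemma~\ref{milutin}, $B\prec L_0$, and $F_j\prec L_j$ for $j\ge1$. So Lemma~\ref{products} also gives $B\times F\prec L$.
\end{proof}

\section{Lipschitz extension operators on Eberlein compacta}\label{sectionlipschitz}

We prove Theorem~\ref{extension} in a stronger form, in which the operator is defined on the space $\ell_\infty(L)$ of all bounded functions.

\begin{thm}\label{bounded}
Let $L$ be an Eberlein compact subspace of a compact space $K$. There is a $5$-Lipschitz map $R:\ell_\infty(L)\To C(K)$ such that $Rf|_L=f$ whenever $f$ is continuous.
\end{thm}

By the Amir--Lindenstrauss theorem \cite{AmL}, we may identify $L$ with a weakly compact subset of the unit ball of some $c_0(X)$. As in the metrizable case treated in \cite{Li}, we use a modulus of continuity that depends on $f$ in a Lipschitz way. A modulus evaluated at the norm distance would not be weakly continuous. We therefore turn it into a modulus whose argument is a vector $z\in[0,2]^X$, with one tolerance for each coordinate.

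For $f\in\ell_\infty(L)$, let $o_f$ be the least upper semicontinuous majorant of the function $|f(x)-f(y)|$ on $L\times L$. For $t\ge0$, put $\theta_t(x,y)=1$ if $\|x-y\|\le t$, and $\theta_t(x,y)=t/\|x-y\|$ otherwise. Define
$$m_f(t)=\sup_{x,y\in L}\theta_t(x,y)\,o_f(x,y).$$
Directly from the definitions,
\begin{gather}
o_f(x,y)\le m_f(\|x-y\|),\label{majorant}\\
|o_f-o_g|\le2\|f-g\|,\qquad|m_f-m_g|\le2\|f-g\|.\label{dependence}
\end{gather}

\begin{lem}\label{scalar}
The function $m_f$ is nondecreasing and continuous on $[0,\infty)$.
\end{lem}

\begin{proof}
Monotonicity is clear. For $0<s<t$ we have $\theta_t\le\frac ts\theta_s$, so $m_f(s)\le m_f(t)\le\frac ts m_f(s)$. This gives continuity on $(0,\infty)$. Given $\eps>0$, the set where $o_f\ge m_f(0)+\eps$ is compact and misses the diagonal. The norm is weakly lower semicontinuous, so there is $\delta>0$ such that $\|x-y\|\ge\delta$ on this set. Hence $m_f(t)\le\max\bigl(m_f(0)+\eps,\,2\|f\|t/\delta\bigr)$, which gives continuity at $0$.
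\end{proof}

For $x,y\in L$ and $z\in[0,2]^X$ we now put
\begin{gather*}
d(x,y,z)=\sup_{\gamma\in X}\bigl(|x_\gamma-y_\gamma|-z_\gamma\bigr)^+,\\
M_f(z)=\sup_{x,y\in L}\Bigl(o_f(x,y)-m_f\bigl(d(x,y,z)\bigr)\Bigr).
\end{gather*}

\begin{lem}\label{vector}
The function $M_f$ is continuous on $[0,2]^X$, and we have $|M_f-M_g|\le4\|f-g\|$. If $f$ is continuous, then $M_f(0)=0$ and
$$|f(x)-f(y)|\le M_f(|x-y|)\qquad\text{for all }x,y\in L.$$
\end{lem}

\begin{proof}
The function $d$ is lower semicontinuous in $(x,y,z)$, being a supremum of continuous functions. By Lemma~\ref{scalar}, the expression under the supremum in $M_f$ is upper semicontinuous in $(x,y,z)$. Since $L\times L$ is compact, $M_f$ is upper semicontinuous.

Now fix $x$ and $y$. For every $\eps>0$, the set of those $\gamma$ with $|x_\gamma-y_\gamma|>\eps$ is finite, and restricting the supremum in $d$ to this set changes it by at most $\eps$. So $d(x,y,\cdot)$ is a uniform limit of continuous functions. It follows that $M_f$ is a supremum of continuous functions, hence it is also lower semicontinuous.

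The Lipschitz estimate follows from (\ref{dependence}). If $f$ is continuous, then $o_f(x,y)=|f(x)-f(y)|$ and $m_f(0)=0$. As $d(x,y,0)=\|x-y\|$, we get $M_f(0)\le0$ from (\ref{majorant}), with equality attained at $x=y$. The last assertion holds because $d(x,y,|x-y|)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bounded}]
Applying Tietze's theorem to each coordinate, we obtain a continuous map $p:K\To[-1,1]^X$ with $p(x)=x$ for $x\in L$. Define
$$Rf(k)=\inf_{y\in L}\Bigl(f(y)+M_f\bigl(|p(k)-y|\bigr)\Bigr),\qquad k\in K.$$
The function $(k,y)\mapsto M_f(|p(k)-y|)$ is continuous on the compact space $K\times L$. So the functions of $k$ under the infimum are uniformly bounded and equicontinuous, and $Rf\in C(K)$. By Lemma~\ref{vector}, $\|Rf-Rg\|\le5\|f-g\|$. If $f$ is continuous and $k\in L$, the same lemma shows that every term under the infimum is at least $f(k)$, and that the term with $y=k$ equals $f(k)$.
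\end{proof}

\begin{cor}\label{splitting}
If $L$ is an Eberlein compact subspace of a compact space $K$, then $C(K)$ is Lipschitz isomorphic to $C(L)\oplus\{h\in C(K):h|_L=0\}$.
\end{cor}

\begin{proof}
The map $(f,h)\mapsto Rf+h$ has the inverse $g\mapsto(g|_L,\,g-R(g|_L))$, and both are Lipschitz.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{consequences}]
(a) For $K=L$, the map $R$ is a Lipschitz retraction of $\ell_\infty(L)$ onto $C(L)$, and $\ell_\infty(L)$ is an absolute Lipschitz retract.

(b) Let $E$ be the given space. Its dual ball $L$, with the weak$^*$ topology, is an Eberlein compact space \cite{AmL} of weight at most $\mathfrak c$. So we may assume that $L\subset K=[0,1]^{\mathfrak c}$. For $f,g\in E\subset C(L)$ we have
$$\|f-g\|\le\|Rf-Rg\|\le5\|f-g\|.$$
The cube $K$ is separable, hence $C(K)$ embeds isometrically into $\ell_\infty$.
\end{proof}

We close the section with a lower bound: if $L$ is a nonmetrizable Eberlein compact subspace of a cube, then every Lipschitz extension operator $R$ to the cube has constant at least $3$. Indeed, $L$ has uncountably many disjoint nonempty open sets \cite{Ro}, so there are disjointly supported functions $e_\alpha\ge0$, $\alpha<\omega_1$, of norm one in $C(L)$. For $\eps>0$, the open sets
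$$\{R(2e_\alpha)>2-\eps\}\cap\{R(1-2e_\alpha)<-1+\eps\}$$
are nonempty. Cubes satisfy the countable chain condition, so two of these sets meet, say those with indices $\alpha\ne\beta$. Then $\|R(2e_\alpha)-R(1-2e_\beta)\|>3-2\eps$, whereas $\|2e_\alpha-(1-2e_\beta)\|\le1$.

\section{Balls and symmetric convex sets in Hilbert space}\label{sectionballs}

In this section we prove Theorems~\ref{renorming} and~\ref{classification}. The convex set $F$ of Theorem~\ref{pair} is not a ball. We shall cut two small caps off $B_H$ and trim the rest near the cuts, so that the new faces contain a copy of $F$. The constraints defining $F$ are relaxed as one moves away from these faces. The amount of relaxation is read from a single coordinate, so it is weakly continuous.

\begin{prp}\label{cap}
Let $F\subset[0,1]^X$ be convex, graded and hereditary, let $B$ be the unit ball of the Hilbert space $\R\oplus_2\ell_2(X)$, and let $0<\delta<\frac12$. There is a symmetric weakly compact convex set $K$ such that
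$$(1-2\delta)B\subset K\subset B\qquad\text{and}\qquad F\prec K\prec B\times F.$$
\end{prp}

\begin{proof}
Let $X_n$ and $k_n$ be as in (\ref{graded}), and put $w_\gamma=(2^{-n}\delta/k_n)^{1/2}$ for $\gamma\in X_n$. Then $\sum_\gamma w_\gamma^2v_\gamma^2\le\delta$ for every $v\in F$. For $(t,x)\in\R\oplus_2\ell_2(X)$ define
$$s(t)=\frac{1-\delta-|t|}{\delta},\qquad u(t,x)=\left(\frac{(|x_\gamma|-s(t))^+}{w_\gamma}\right)_{\gamma\in X},$$
and let
$$K=\{(t,x)\in B:\ |t|\le1-\delta,\ u(t,x)\in F\}.$$
Each coordinate of $u$ is a nonnegative, even, convex and weakly continuous function. Since $F$ is closed, convex and hereditary, $K$ is symmetric, weakly compact and convex. If $(t,x)\in(1-2\delta)B$, then $s(t)\ge1$ and so $u(t,x)=0\in F$. Thus $(1-2\delta)B\subset K$.

For $v\in F$ put $i(v)=(1-\delta,(w_\gamma v_\gamma)_\gamma)$. This point lies in $B$, because $(1-\delta)^2+\delta\le1$, and $u(i(v))=v$. So $i:F\To K$ is a continuous map with the continuous left inverse $u:K\To F$. Hence $F\prec K$.

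For $a\in\R$ and $b\ge0$, let $[a]_b$ be the point of $[-b,b]$ nearest to $a$. Define a continuous map $r$ on $B\times F$ by $r((t,x),v)=(t',x')$, where
$$t'=[t]_{1-\delta},\qquad x'_\gamma=[x_\gamma]_{s(t')+w_\gamma v_\gamma}.$$
No coordinate has grown in absolute value, so $(t',x')\in B$. Moreover $u(t',x')\le v$, so $(t',x')\in K$. If $(t,x)\in K$ and $v=u(t,x)$, then $t'=t$ and $|x_\gamma|\le s(t)+w_\gamma v_\gamma$ for all $\gamma$, so $x'=x$. Thus $r$ is a left inverse of the continuous map $z\mapsto(z,u(z))$ from $K$ to $B\times F$. Hence $K\prec B\times F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{renorming}]
Let $\kappa$ be the density of $H$, and take $F\subset[0,1]^X$ and $L$ from Theorem~\ref{pair}. Since $|X|=\kappa$, we can identify $H$ with $\R\oplus_2\ell_2(X)$. Let $K$ be given by Proposition~\ref{cap} for $\delta=\eps/2$. It is the closed unit ball of an equivalent norm, and
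$$L\prec F\prec K\prec B_H\times F\prec L.$$
So each of the spaces $C(K)$ and $C(L)$ is isometric to a complemented subspace of the other. By Lemma~\ref{decomposition} they are linearly isomorphic.
\end{proof}

We turn to Theorem~\ref{classification}, which we deduce from a more general statement.

\begin{thm}\label{sandwich}
Let $\kappa$ be an infinite cardinal and let $B$ be the unit ball of $\ell_2(\kappa)$. If a compact space $K$ embeds into $B$ and contains a copy of $\sigma_1(\kappa)^\N$, then $C(K)$ is Lipschitz isomorphic to $C(\sigma_1(\kappa)^\N)$.
\end{thm}

\begin{proof}
We first recall from \cite{Av1} that $\sigma_k(\kappa)\prec\sigma_1(\kappa)^k$. Let $q:\sigma_1(\kappa)^k\To\sigma_k(\kappa)$ be the union map. For $A\in\sigma_k(\kappa)$, let $\varphi(A)$ be the uniform distribution on the ways of placing the elements of $A$ in distinct slots among $k$, the other slots being empty. It is supported on $q^{-1}(A)$. The probability that $j$ given distinct points occupy $j$ given distinct slots, in a given order, is $(k-j)!/k!$ if all these points lie in $A$, and $0$ otherwise. This is a continuous function of $A$, so $\varphi$ is continuous by the Stone--Weierstrass theorem.

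By Theorem~\ref{pair}, $B\prec L$ for a graded adequate family $L$, whose index set has cardinality $\kappa$ by construction. Then $L$ embeds into a product $S=\prod_n\sigma_{k_n}(\kappa)$. By Lemma~\ref{products}, $S\prec Z$, where $Z=\sigma_1(\kappa)^\N\times2^\N$. Finally, $Z$ embeds into $\sigma_1(\kappa)^\N$ and hence into $K$. All these spaces are Eberlein compacta. Applying Corollary~\ref{splitting} to the three embeddings, we get in the Lipschitz category
$$C(K)\lesssim C(B)\lesssim C(L)\lesssim C(S)\lesssim C(Z)\lesssim C(K).$$
By Lemma~\ref{decomposition}, $C(K)$ is Lipschitz isomorphic to $C(Z)$. The space $\sigma_1(\kappa)^\N$ is graded, so it satisfies the hypotheses on $K$ as well, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
The closed linear span of $K$ has density at most $\kappa$. So after scaling we may assume that $K$ lies in the unit ball of $\ell_2(\kappa)$, and it remains to embed $\sigma_1(\kappa)^\N$ into $K$. If $\kappa=\omega$, this space is a Cantor set, and $K$ contains a segment.

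Let $\kappa$ be uncountable. Take a maximal family of nonzero elements of $K$ with pairwise disjoint supports, and let $Y$ be the union of these supports. If $x,y\in K$ agree on $Y$, then $(x-y)/2$ belongs to $K$ and vanishes on $Y$, so $x=y$ by maximality. Thus $K$ embeds into $\R^Y$, and $|Y|=\kappa$. Supports are countable, so the family has cardinality $\kappa$. Enumerate it without repetitions as $\{x_{\alpha,n}:\alpha<\kappa,\ n\in\N\}$. The map
$$(A_n)_{n\in\N}\longmapsto\sum_n2^{-n}\sum_{\alpha\in A_n}x_{\alpha,n}$$
sends $\sigma_1(\kappa)^\N$ into $K$, because $K$ is closed, convex and contains $0$. It is injective and continuous because the supports are disjoint.
\end{proof}

\section{Two examples}\label{sectionexamples}

Bell and Marciszewski \cite{BM} constructed an Eberlein compact space $K$ of weight $\aleph_\omega$ such that $C(K)$ is Lipschitz isomorphic, but not linearly isomorphic, to a space $c_0(X)$. Our first example shows that for balls the two classifications differ in every uncountable weight. Sierpi\'nski's colouring was used in a similar way for continuous images in \cite{Be,Av2}.

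\begin{prp}\label{notlinear}
Let $H$ be a Hilbert space of uncountable density $\kappa$. There is an equivalent norm on $H$, with closed unit ball $K$, such that $C(K)$ is not linearly isomorphic to a subspace of $C(\sigma_1(\kappa)^\N)$, nor to a subspace of $C(B_H)$.
\end{prp}

\begin{proof}
Fix an injection $r:\omega_1\To\R$. Let $S_n$ consist of those $A\in\sigma_n(\omega_1)$ on which $r$ is increasing, and let $S=\sigma_1(\kappa)\times\prod_nS_n$. This is a graded adequate family. By Lemma~\ref{flat} and Proposition~\ref{cap}, $S\prec K$ for the ball $K$ of an equivalent norm on $H$. Since $B_H$ is a continuous image of $\sigma_1(\kappa)^\N$ \cite{Av2}, it suffices to rule out a linear operator $T:C(S)\To C(\sigma_1(\kappa)^\N)$ with $\|f\|\le\|Tf\|\le M\|f\|$ for all $f$.

Suppose that $T$ exists and fix $n>M+2$. For $\alpha<\omega_1$, let $f_\alpha\in C(S)$ be the $\alpha$-th coordinate of the factor $S_n$. View $\sigma_1(\kappa)^\N$ as a subset of $2^{\kappa\times\N}$, and choose polynomials $g_\alpha$ in the coordinates, with rational coefficients, such that $\|g_\alpha-Tf_\alpha\|\le1/n$. By the $\Delta$-system lemma and a counting argument, there are an uncountable set $Y\subset\omega_1$ and a single polynomial $g$ such that
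$$g_\alpha(x)=g(x|_D,x|_{D_\alpha})\qquad\text{for }\alpha\in Y.$$
Here $D$ and the $D_\alpha$ are pairwise disjoint tuples of distinct coordinates, and the $i$-th entry of $D_\alpha$ lies in a set $\kappa\times\{m_i\}$ that does not depend on $\alpha$. Permutations of $\kappa\times\N$ that preserve each $\kappa\times\{m\}$ induce homeomorphisms of $\sigma_1(\kappa)^\N$. Hence $\|\sum_{\alpha\in A}g_\alpha\|$ has the same value $c$ for all $n$-element sets $A\subset Y$.

The function $r$ is monotone on no uncountable set. By the Erd\H os--Dushnik--Miller relation $\omega_1\to(\omega_1,\omega)^2$, there are $n$-element sets $A,A'\subset Y$ such that $r$ increases on $A$ and decreases on $A'$. Then $\|\sum_{\alpha\in A}f_\alpha\|=n$ and $\|\sum_{\alpha\in A'}f_\alpha\|=1$. So $n-1\le c\le M+1$, a contradiction.
\end{proof}

Recall that a compact space is \emph{Corson} if it is homeomorphic to a set of countably supported elements of some $\R^X$.

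\begin{prp}\label{corson}
There is a Corson compact space $L\subset2^T$ that admits no Lipschitz extension operator $C(L)\To C(2^T)$.
\end{prp}

The proof uses interlacing sequences, an idea taken from Kalton's treatment of $C([0,\omega_1])$ in \cite{Ka}.

\begin{lem}\label{interlacing}
Suppose that a finite set $G(s)\subset\omega_1$ is given for each increasing sequence $s$ of $n$ countable ordinals. Then there are $\alpha_1<\beta_1<\dots<\alpha_n<\beta_n<\omega_1$ such that
$$G(\alpha_1,\dots,\alpha_n)\cap G(\beta_1,\dots,\beta_n)\subset[0,\alpha_1).$$
\end{lem}

\begin{proof}
We extend $G$ to shorter increasing sequences $s$ by downward induction on the length. By the pressing down lemma, there are a stationary set $Z(s)$ of limit ordinals above $s$ and a finite set $G(s)$ such that
$$G(s,\alpha)\cap[0,\alpha)=G(s)\qquad\text{for all }\alpha\in Z(s).$$
Choose $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ in this order, with $\alpha_i\in Z(\alpha_1,\dots,\alpha_{i-1})$ and $\beta_i\in Z(\beta_1,\dots,\beta_{i-1})$. Take each of them above the ordinals already chosen, and above those sets $G(\alpha_1,\dots,\alpha_j)$ and $G(\beta_1,\dots,\beta_j)$ that are already determined. With $\alpha_{n+1}=\omega_1$ we then have
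\begin{align*}
G(\alpha_1,\dots,\alpha_n)&\subset G(\emptyset)\cup\bigcup_{i\le n}[\alpha_i,\beta_i),\\
G(\beta_1,\dots,\beta_n)&\subset G(\emptyset)\cup\bigcup_{i\le n}[\beta_i,\alpha_{i+1}),
\end{align*}
and $G(\emptyset)\subset[0,\alpha_1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{corson}]
We use a space of Todor\v cevi\'c, see \cite{To}. Fix a stationary set $W\subset\omega_1$ with stationary complement. Let $T$ be the tree of nonempty compact subsets of $W$, ordered by end-extension. It has no uncountable chains, so the set $L\subset2^T$ of all downward closed chains is a Corson compact space.

Suppose that $R:C(L)\To C(2^T)$ is a Lipschitz extension operator with constant $M$, and fix $n>M+2$. For an $n$-element chain $A\subset T$, define $f_A\in C(L)$ by $f_A(x)=|x\cap A|$. Choose a finite set $G(A)\subset T$ such that $|Rf_A(k)-Rf_A(k')|\le1$ whenever $k,k'\in 2^T$ agree on $G(A)$.

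We claim that there are $s_1<t_1<\dots<s_n<t_n$ in $T$ such that the chains $A=\{s_1,\dots,s_n\}$ and $A'=\{t_1,\dots,t_n\}$ satisfy
$$G(A)\cap G(A')\cap\{t\in T:s_1\le t\le t_n\}=\emptyset.$$
The existence of such a finite sequence is absolute, so it is enough to find one in a forcing extension. Forcing with $T$ preserves $\omega_1$ and adds a branch $b$ of order type $\omega_1$ \cite{BHK}. In that extension, Lemma~\ref{interlacing} applied to the map $A\mapsto G(A)\cap b$ on the $n$-element subsets of $b$ proves the claim.

The points $x=\{t:t\le t_n\}$ and $y=\{t:t<s_1\}$ of $L$ agree on $G(A)\cap G(A')$. So some $k\in2^T$ agrees with $x$ on $G(A)$ and with $y$ on $G(A')$. Then
$$Rf_A(k)\ge f_A(x)-1=n-1,\qquad Rf_{A'}(k)\le f_{A'}(y)+1=1.$$
Every element of $L$ meets the chain $A\cup A'$ in an initial segment, so $\|f_A-f_{A'}\|\le1$. Therefore $M\ge n-2$, a contradiction.
\end{proof}

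\end{document}
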